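\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Si}{\mathsf{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dgn}[1]{\mathsf{D}_{#1}(\sigma)}
\newcommand{\dd}{\mathrm{d}}
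\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sing}{sing}

\title{A short proof of Bondal's conjecture\\ in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Druel, Pereira, Pym and Touzet proved Bondal's conjecture for the
submaximal degeneracy locus of a Poisson Fano manifold of odd dimension,
and thereby for Fano fivefolds. We give a shorter proof of their theorem.
Their use of Pfaff fields and positive currents is replaced by an
elementary identity between two-forms, combined with the Lefschetz theorem
for one-forms on a projective surface. The earlier theorems of Polishchuk
and of Gualtieri--Pym, on which the original proof relies, come out of the
same argument and need not be assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a holomorphic Poisson structure
$\sigma\in\HH^0(\X,\wedge^2\cT_\X)$ on a complex manifold $\X$. Contraction
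with $\sigma$ gives a map $\sigma^\sharp\colon\Omega^1_\X\to\cT_\X$, whose
rank at a point is the dimension of the symplectic leaf through that point.
The points where this rank does not exceed $2k$ form the \defn{degeneracy
locus}
\[
  \Dgn{2k}=\{x\in\X\mid\sigma^{k+1}(x)=0\}.
\]
Bondal predicted that an ample anticanonical bundle forces all of these loci
to be large.

\begin{conjecture}[\cite{Bondal}]
If $(\X,\sigma)$ is a Poisson Fano manifold and $0\le 2k<\dim\X$, then some
irreducible component of $\Dgn{2k}$ has dimension at least $2k+1$.
\end{conjecture}

The results obtained so far are as follows.
\begin{enumerate}
\item\label{it:max} If the generic rank of $\sigma$ is $2r>0$, the bound
holds for $\Dgn{2r-2}$. This is due to Polishchuk~\cite{Polishchuk} when
$\dim\X=2r+1$, and Beauville~\cite{Beauville} pointed out that the
restriction on the dimension is unnecessary.
\item\label{it:even} Gualtieri and Pym~\cite{GP} proved the bound for
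$\Dgn{2n-4}$ when $\dim\X=2n$.
\item Aza~\cite{Aza} showed that if $\Dgn{2k-2}\ne\Dgn{2k}$, then at least
one of these two loci satisfies the bound.
\item\label{it:odd} Druel, Pereira, Pym and Touzet~\cite[Theorem~1.2]{DPPT}
proved the bound for $\Dgn{2n-4}$ when $\dim\X=2n+1$, using results
\ref{it:max} and \ref{it:even}.
\end{enumerate}

The purpose of this paper is to give a simpler proof of result~\ref{it:odd}.
It assumes nothing from the list above, and it yields result~\ref{it:even}
along the way.

\begin{theorem}[see Theorem~\ref{thm:submax}]\label{thm:main}
Let $n>1$, and let $(\X,\sigma)$ be a Poisson Fano manifold of dimension $2n$
or $2n+1$. Then some irreducible component of $\Dgn{2n-4}$ has dimension at
least $2n-3$.
\end{theorem}

\begin{corollary}\label{cor:five}
Every Poisson structure on a Fano fivefold satisfies Bondal's conjecture.
\end{corollary}

Here is an outline of the proof. A subvariety is called a strong Poisson
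subvariety if all local infinitesimal symmetries of $\sigma$ preserve it.
Every case of the theorem is reduced to the following statement, in which the
dimension of $\X$ plays no role.

\begin{proposition}[see Proposition~\ref{prop:key}]\label{prop:intro}
Let $(\X,\sigma)$ be a Poisson Fano manifold with $\dim\X>2k\ge2$. Suppose
that $\Dgn{2k}$ is all of $\X$, or that it contains a strong Poisson
subvariety of dimension exactly $2k+1$. Then $\dim\Dgn{2k-2}\ge2k-1$.
\end{proposition}

To prove it, we pass to a minimal strong Poisson subvariety not contained in
$\Dgn{2k-2}$, and remove $\Dgn{2k-2}$ from it. What remains is a manifold
$\M$ on which the modular vector fields of $\X$ are either everywhere tangent
or everywhere transverse to the symplectic leaves. In the tangent case, a
power of $c_1(\X)$ vanishes on $\M$. This is Bott's
argument~\cite{Bott}, as used in \cite{Polishchuk,GP}. In the transverse
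case, the leaves are defined by a nowhere vanishing one-form $\alpha$, and we
show that
\begin{equation}\label{eq:intro}
  \alpha\wedge c_1(\X)|_\M=0\quad\text{in }\HH^1(\M,\Omega^2_\M).
\end{equation}
If $\Dgn{2k-2}$ were too small, a general linear section of $\M$ of
codimension $2k-1$ would be compact, and either relation would contradict the
positivity of $c_1(\X)$ on it.

The identity \eqref{eq:intro} is the new ingredient. The form $\alpha$ already
appears in \cite[\S4]{DPPT}, where it is used to build a closed positive
current. That current is extended to $\X$ by Harvey's theorem and turned into
a nonzero class in $\HH^{2k}(\X,\mathcal O_\X)$, by means of a K\"ahler version
of the Esteves--Kleiman theory of Pfaff fields developed in
\cite[\S3]{DPPT}. With \eqref{eq:intro}, none of this is needed. The choice of
a minimal subvariety also removes the case analysis on the dimensions of
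singular loci.

It remains to find a subvariety to which Proposition~\ref{prop:intro} applies,
with $k=n-1$ and $\sigma^n\neq0$. In dimension $2n$, the divisor of $\sigma^n$
will do. In dimension $2n+1$ we follow \cite{DPPT}: either the codimension-one
foliation defined by $\sigma$ is singular in codimension two, and we take its
singular locus, or it is tangent to a Fano hypersurface, and we are back in
even dimension. We make no claim of novelty for this last alternative, but we
prove it in full. The results of \cite{DPPT} on weak Fano and compact K\"ahler
manifolds are of independent interest, and are not reproved here.

\subsection{Conventions}

Forms, vector fields and bundles are holomorphic unless otherwise stated.
Subvarieties are closed and reduced, but may be reducible. The dimension of a
subvariety is the largest dimension of a component, and
$\dim\varnothing=-\infty$. If a line bundle $\cL$ on a manifold $\M$ has
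transition functions $g_{ij}$, we write $c_1(\cL)\in\HH^1(\M,\Omega^1_\M)$ for
the class of the \v{C}ech cocycle $\dlog g_{ij}$. This is the usual Chern
class up to a nonzero constant, which will not matter.

\section{Foliations on Fano manifolds}

This section supplies the one fact about foliations that we need. It is a weak
form of \cite[Theorem~1.4]{DPPT}, which builds on work of Druel~\cite{Druel}.

\subsection{Foliations}

A \defn{codimension-one foliation} $\cF$ on a manifold $\X$ is given by a line
bundle $\cN$ and an integrable twisted form
$\omega\in\HH^0(\X,\Omega^1_\X\otimes\cN)$ whose zero set $\sing(\cF)$ has
codimension at least two. In local trivializations of $\cN$, with transition
functions $h_{ij}$, it is a collection of one-forms such that
\[
  \omega_i=h_{ij}\,\omega_j,\qquad\omega_i\wedge\dd\omega_i=0.
\]
We use three classical facts.
\begin{enumerate}
\item[(F1)] (De Rham's division lemma \cite{Saito}.) Let $\omega$ be a germ of
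a one-form whose zero set has codimension at least three, and let $\beta$ be a
germ of a form of degree one or two. If $\omega\wedge\beta=0$, then
$\beta=\theta\wedge\omega$ for some germ $\theta$.
\item[(F2)] On a Fano manifold, a line bundle of nonnegative degree on all
rational curves has a globally generated positive power. Indeed, it is nef by
the cone theorem, so the base point free theorem applies
\cite[Theorems~3.7 and~3.3]{KM}.
\item[(F3)] A Fano manifold has no nonzero one-form and no nontrivial torsion
line bundle. Indeed, Kodaira vanishing gives $h^{1,0}=h^{0,1}=0$, and
$h^0(\cL)=\chi(\cL)=\chi(\mathcal O)=1$ when $\cL$ is torsion.
\end{enumerate}

\subsection{Invariant Fano hypersurfaces}

The proof below is that of \cite[\S2]{DPPT}, reduced to what we need. In
particular, it does without the Baum--Bott residue theorem.

\begin{proposition}\label{prop:leaf}
Let $\cF$ be a codimension-one foliation on a Fano manifold $\X$ of dimension
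at least two. If $\sing(\cF)$ has codimension at least three, then $\omega$
pulls back to zero on some smooth Fano hypersurface $\F\subset\X$.
\end{proposition}

\begin{proof}
By (F1), we can write $\dd\omega_i=\theta_i\wedge\omega_i$ on a fine enough
cover. Differentiating $\omega_i=h_{ij}\omega_j$ gives
$(\dlog h_{ij}-\theta_i+\theta_j)\wedge\omega_i=0$. By (F1) again, there are
functions $a_{ij}$ with
\[
  \dlog h_{ij}-\theta_i+\theta_j=a_{ij}\,\omega_i.
\]
So the cocycle $a_{ij}\omega_i$ represents $c_1(\cN)$. As
$\omega_i\wedge\omega_j=0$, we get $c_1(\cN)^2=0$.

Let $\nu\colon\PP^1\to\X$ be a morphism. If $\omega$ pulls back to zero, then
so does this cocycle, and $\deg\nu^*\cN=0$. Otherwise
$\Omega^1_{\PP^1}\otimes\nu^*\cN$ has a nonzero section, and
$\deg\nu^*\cN\ge2$. By (F2) and Stein factorization, a positive power of $\cN$
is therefore the pullback of an ample line bundle under a surjection
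$f\colon\X\to\T$ with connected fibres. Since $c_1(\cN)^2=0$, we have
$\dim\T\le1$.

A general fibre $\F$ of $f$ is smooth with trivial normal bundle, hence Fano,
and $\cN|_\F$ is torsion. By (F3), $\omega$ pulls back to zero on $\F$. In
particular $\F\ne\X$, so $\F$ is a hypersurface.
\end{proof}

\section{Bivectors of constant rank}\label{sec:rank}

In this section we prove the identity \eqref{eq:intro}, recall Bott's
relation, and show that both are incompatible with ampleness when the boundary
is small.

\subsection{Two relations for the Chern class}\label{sec:setup}

Let $\M$ be a complex manifold of dimension $2k+r$, and let $\sigma$ be a
bivector field on $\M$ of constant rank $2k$. Our sign convention is
$\sigma^\sharp(\xi)=\sigma(\xi,-)$. The image of $\sigma^\sharp$ is a
subbundle $\cE\subset\cT_\M$ of rank $2k$. It carries the skew form $\beta$
inverse to $\sigma$, defined by
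\[
  \beta(\sigma^\sharp\xi,v)=\xi(v)\qquad(\xi\in\Omega^1_\M,\ v\in\cE).
\]
Let $\cL$ be a line bundle with transition functions $g_{ij}$ on some open
cover of $\M$. Suppose that we are given vector fields $Z_i$ on the members of
the cover such that
\begin{equation}\label{eq:cocycle}
  Z_i-Z_j=\sigma^\sharp(\dlog g_{ij}).
\end{equation}
We call the family $(Z_i)$ \defn{tangent} if all its values lie in $\cE$. We
call it \defn{transverse} if $r=1$ and none of its values lies in $\cE$.

\begin{lemma}\label{lem:relations}
In this situation, the following hold.
\begin{enumerate}
\item If $(Z_i)$ is tangent, then $c_1(\cL)^{r+1}=0$ in
$\HH^{r+1}(\M,\Omega^{r+1}_\M)$.
\item If $(Z_i)$ is transverse, then $\M$ carries a nowhere vanishing one-form
$\alpha$ such that $\alpha\wedge c_1(\cL)=0$ in $\HH^1(\M,\Omega^2_\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After refining the cover, write $Z_i=\sigma^\sharp(\theta_i)$. The cocycle
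$\dlog g_{ij}-\theta_i+\theta_j$ represents $c_1(\cL)$, and by
\eqref{eq:cocycle} it takes values in $\ker\sigma^\sharp$. This bundle has
rank $r$, so its exterior power of degree $r+1$ is zero.

(2) Locally, $\cT_\M=\cE\oplus\mathcal O_\M Z_i$. Define a one-form $\alpha$
and two-forms $\beta_i$ by
\[
  \alpha|_\cE=0,\quad\alpha(Z_i)=1,\qquad\qquad
  \beta_i|_{\cE\times\cE}=\beta,\quad\beta_i(Z_i,-)=0.
\]
Since $Z_i-Z_j\in\cE$, the form $\alpha$ does not depend on $i$. We claim that
\begin{equation}\label{eq:identity}
  \beta_j-\beta_i=\alpha\wedge\dlog g_{ij}.
\end{equation}
Both sides vanish on $\cE\times\cE$, and for $v\in\cE$ we have
\begin{align*}
  (\beta_j-\beta_i)(Z_i,v)&=\beta_j(Z_i,v)=\beta(Z_i-Z_j,v)\\
  &=(\dlog g_{ij})(v)=(\alpha\wedge\dlog g_{ij})(Z_i,v).
\end{align*}
This proves \eqref{eq:identity}, which exhibits the cocycle
$\alpha\wedge\dlog g_{ij}$ as a coboundary.
\end{proof}

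The construction of $(\alpha,\beta_i)$ from a transverse vector field is the
familiar one from cosymplectic geometry; see \cite{GMP}. What we use is the
way in which $\beta_i$ depends on $i$.

\subsection{The constraint imposed by ampleness}

\begin{lemma}\label{lem:ample}
In the situation of Section~\ref{sec:setup}, suppose that $k\ge1$ and
$\M=\W\setminus\B$, where $\W$ is an irreducible projective variety and
$\B\subsetneq\W$ is a subvariety of dimension at most $2k-2$. If $\cL$ is the
restriction of an ample line bundle on $\W$, then $(Z_i)$ is neither tangent
nor transverse.
\end{lemma}

\begin{proof}
Embed $\W$ in a projective space, and let $\Si$ be its intersection with a
general linear subspace of codimension $2k-1$. Then $\Si$ misses $\B$. By
Bertini's theorem, it is a projective submanifold of $\M$ of dimension $r+1$.
Ampleness gives $c_1(\cL|_\Si)^{r+1}\ne0$, so $(Z_i)$ is not tangent, by
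Lemma~\ref{lem:relations}(1).

Suppose that $(Z_i)$ is transverse, so that $\Si$ is a surface, and take
$\alpha$ as in Lemma~\ref{lem:relations}(2). We may assume that its pullback
$\alpha_\Si$ to $\Si$ is nonzero. Indeed, some linear subspace of codimension
$2k-1$ meets $\M$ transversally at some point, along a tangent plane not
contained in $\ker\alpha$. All nearby subspaces share this property, and
general subspaces are dense.

Let $\kappa$ be a K\"ahler form on $\Si$ representing the Chern class of
$\cL|_\Si$. Since $\alpha_\Si\wedge c_1(\cL|_\Si)=0$, we have
$\alpha_\Si\wedge\kappa=\bar\partial u$ for a smooth $(2,0)$-form $u$.
Holomorphic forms on $\Si$ are closed, so Stokes' theorem gives the
contradiction
\[
  0<\sqrt{-1}\int_\Si\alpha_\Si\wedge\overline{\alpha_\Si}\wedge\kappa
  =\sqrt{-1}\int_\Si\dd\bigl(u\wedge\overline{\alpha_\Si}\bigr)=0.\qedhere
\]
\end{proof}

\section{Degeneracy loci on Poisson Fano manifolds}

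From now on, $(\X,\sigma)$ is a Poisson Fano manifold. After recalling two
notions from \cite{GP}, we apply Lemma~\ref{lem:ample} to the anticanonical
bundle and deduce the main theorem.

\subsection{Strong Poisson subvarieties}

A local vector field is \defn{Poisson} if its flow preserves $\sigma$. The
Hamiltonian vector fields $H_f=\sigma^\sharp(\dd f)$ are examples. A
\defn{strong Poisson subvariety} is a subvariety preserved by the local flows
of all local Poisson vector fields; we say \defn{strong} for short.

The loci $\Dgn{2k}$ are clearly strong, as are intersections and singular loci
of strong subvarieties. The irreducible components of a strong subvariety are
strong too, because a flow preserves each connected component of the smooth
locus.

Let $\M$ be a smooth open subset of a strong subvariety. All Poisson vector
fields are tangent to $\M$, and in particular the Hamiltonian ones are. Hence
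$\sigma$ restricts to a bivector field on $\M$, and at each point of $\M$ the
restriction has the same image as $\sigma$.

\subsection{Modular residues}

The \defn{modular vector field} of a local volume form $\mu$ on $\X$ is the
derivation $Z_\mu\colon f\mapsto-\operatorname{div}_\mu(H_f)$. It is a Poisson
vector field \cite{Weinstein}, as one sees by taking the divergence of
$H_{\{f,g\}}=[H_f,H_g]$. For a unit $g$, the formula
$\operatorname{div}_{g\mu}(v)=\operatorname{div}_\mu(v)+v(g)/g$ gives
\begin{equation}\label{eq:change}
  Z_{g\mu}=Z_\mu+\sigma^\sharp(\dlog g).
\end{equation}
Cover $\X$ by open sets carrying volume forms $\mu_i$, and write
$\mu_i=g_{ij}\mu_j$. The $g_{ij}$ are transition functions for the ample
bundle $\cL=K_\X^{-1}$, and the fields $Z_i=Z_{\mu_i}$ satisfy
\eqref{eq:cocycle}.

For any one-form $\xi$, the product $\sigma^\sharp(\xi)\wedge\sigma^k$ is a
constant multiple of $\iota_\xi\sigma^{k+1}$, so it vanishes along $\Dgn{2k}$.
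By \eqref{eq:change}, the restriction of $Z_\mu\wedge\sigma^k$ to $\Dgn{2k}$ is
therefore independent of $\mu$. It is the \defn{modular residue} of
Gualtieri and Pym. We only need its zero set
\[
  \R_k=\{x\in\Dgn{2k}\mid(Z_\mu\wedge\sigma^k)(x)=0\},
\]
a subvariety of $\X$ with the following properties.
\begin{enumerate}
\item[(R1)] $\R_k$ is strong. Indeed, it does not depend on $\mu$, so every
local automorphism of $(\X,\sigma)$ preserves it.
\item[(R2)] A point $x$ where $\sigma$ has rank $2k$ lies in $\R_k$ if and only
if $Z_\mu(x)$ lies in the image of $\sigma^\sharp_x$. Indeed, $\sigma^k(x)$
spans the top exterior power of this image.
\item[(R3)] If $\Dgn{2k}=\X$, then $\R_k=\X$. Indeed, $\sigma^k$ vanishes at
points of rank less than $2k$. Near any other point the rank is constant, so
$\sigma$ has constant coefficients in Darboux coordinates, and $Z_\mu=0$ for
the coordinate volume form.
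\end{enumerate}

\begin{proposition}\label{prop:key}
Suppose that $\dim\X>2k\ge2$, and let $\Y\subset\Dgn{2k}$ be a strong
subvariety of $\X$ such that $\Y=\X$ or $\dim\Y=2k+1$. Then
\[
  \dim\bigl(\Y\cap\Dgn{2k-2}\bigr)\ge2k-1.
\]
\end{proposition}

\begin{proof}
Suppose that $\B=\Y\cap\Dgn{2k-2}$ has dimension at most $2k-2$. Then
$\B\ne\Y$, so we can choose a subvariety $\W\subset\Y$ that is minimal among
the strong subvarieties of $\X$ not contained in $\B$. Every strong subvariety
strictly contained in $\W$ lies in $\B$. Apply this to the components of $\W$,
to $\sing(\W)$, and to $\W\cap\R_k$, which is strong by (R1). We find that
$\W$ is irreducible, that $\M=\W\setminus\B$ is smooth, and that $\M$ is either
contained in $\R_k$ or disjoint from it.

The bivector $\sigma$ and the Poisson vector fields $Z_i$ restrict to $\M$,
where $\sigma$ has constant rank $2k$ and \eqref{eq:cocycle} still holds. We
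are thus in the situation of Lemma~\ref{lem:ample}.

If $\M\subset\R_k$, then $(Z_i)$ is tangent, by (R2). If
$\M\cap\R_k=\varnothing$, then $\Y\ne\X$ by (R3), so $\dim\M\le2k+1$. By (R2),
the fields $Z_i$ on $\M$ take no value in the image of $\sigma^\sharp$, which
has rank $2k$. Hence $\dim\M=2k+1$ and $(Z_i)$ is transverse. Both conclusions
contradict Lemma~\ref{lem:ample}.
\end{proof}

The case $\Y=\X$ is the theorem of Polishchuk and Beauville recalled in the
introduction.

\subsection{Submaximal degeneracy loci}

We can now prove Theorem~\ref{thm:main} and its corollary.

\begin{theorem}\label{thm:submax}
If $n>1$ and $(\X,\sigma)$ is a Poisson Fano manifold of dimension $2n$ or
$2n+1$, then $\dim\Dgn{2n-4}\ge2n-3$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:key} with $k=n-1$, so that $2k+1=2n-1$. If
$\sigma^n=0$, it applies to $\Y=\X$. Assume from now on that $\sigma^n\ne0$.

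If $\dim\X=2n$, then $\sigma^n$ is a nonzero section of the ample bundle
$K_\X^{-1}$. Its zero set $\Dgn{2n-2}$ is therefore nonempty of dimension
$2n-1$, and we take it as $\Y$.

Suppose that $\dim\X=2n+1$. Then $\sigma^n$ is a section of
$\wedge^{2n}\cT_\X\cong\Omega^1_\X\otimes K_\X^{-1}$. Dividing it by an equation
of its divisor of zeros, we obtain a twisted one-form $\omega$ whose zero set
has codimension at least two and lies in $\Dgn{2n-2}$. Outside $\Dgn{2n-2}$,
the kernel of $\omega$ is the image of $\sigma^\sharp$, which is involutive.
Thus $\omega$ defines a foliation $\cF$. The kernel and the condition on the
zero set determine $\omega$ locally up to a unit, so $\sing(\cF)$ is strong.
If it has dimension $2n-1$, we take it as $\Y$.

Otherwise, Proposition~\ref{prop:leaf} gives a smooth Fano hypersurface $\F$ on
which $\omega$ pulls back to zero. At each point of the dense subset
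$\F\setminus\sing(\cF)$ of $\F$, the tangent space to $\F$ equals
$\ker\omega$. It therefore contains the image of $\sigma^\sharp$, because
$\omega\circ\sigma^\sharp$ vanishes identically on $\X$. Hence $\sigma$ is
tangent to $\F$, and it restricts to a Poisson structure on $\F$ with the same
rank at every point. The even-dimensional case, applied to $(\F,\sigma|_\F)$,
shows that $\F\cap\Dgn{2n-4}$ has dimension at least $2n-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
On a fivefold we have $\Dgn{4}=\X$. Proposition~\ref{prop:key} with $k=2$ and
$\Y=\X$ gives $\dim\Dgn{2}\ge3$, and Theorem~\ref{thm:submax} with $n=2$ gives
$\dim\Dgn{0}\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aza}
D.~M.~Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217 (2026).

\bibitem{Beauville}
A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, in:
Complex and differential geometry, Springer Proc. Math., vol.~8, Springer,
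2011, pp.~49--63.

\bibitem{Bondal}
A.~Bondal, \emph{Non-commutative deformations and Poisson brackets on
projective spaces}, preprint, Max-Planck-Institut f\"ur Mathematik, 1993.

\bibitem{Bott}
R.~Bott, \emph{On a topological obstruction to integrability}, in: Global
analysis, Proc. Sympos. Pure Math., vol.~16, Amer. Math. Soc., 1970,
pp.~127--131.

\bibitem{Druel}
S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{26} (2017), 207--217.

\bibitem{DPPT}
S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in
dimension five}, arXiv:2606.03424 (2026).

\bibitem{GP}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc.
Lond. Math. Soc. (3) \textbf{107} (2013), 627--654.

\bibitem{GMP}
V.~Guillemin, E.~Miranda and A.~R.~Pires, \emph{Codimension one symplectic
foliations and regular Poisson structures}, Bull. Braz. Math. Soc. (N.S.)
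\textbf{42} (2011), 607--623.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge University Press, 1998.

\bibitem{Polishchuk}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci.
(New York) \textbf{84} (1997), 1413--1444.

\bibitem{Saito}
K.~Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier
(Grenoble) \textbf{26} (1976), no.~2, 165--170.

\bibitem{Weinstein}
A.~Weinstein, \emph{The modular automorphism group of a Poisson manifold},
J. Geom. Phys. \textbf{23} (1997), 379--394.

\end{thebibliography}

\end{document}
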